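\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}

\title{Pool Formation in Oceanic Games:\\
A Short Proof of the $4/3$ Bound for the Shapley Value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider pool formation in a Proof of Stake blockchain with finitely many
large stakeholders and an ocean of negligible ones. Kiayias, Koutsoupias,
Markakis and Tsamopoulos (2025) showed that if pools divide their rewards by the
Shapley value, the Price of Stability is at most $4/3+\epsilon$, provided that
the ocean is large and each large player holds more than a quarter of the stake
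that a pool needs. Their argument rests on a piecewise inequality in two
variables, whose verification by case analysis is deferred. We give a short and
complete proof that avoids this inequality. It uses one function of a player's
own stake: she earns at least this much by staying, and at most this much by
moving to any other pool. The proof needs no lower bound on the stakes, gives an
explicit error term, and also shows that the equilibria resist Sybil attacks.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In a Proof of Stake protocol such as Ethereum, a validator earns rewards only
after committing a threshold amount $h$ of stake. Stakeholders who own less must
form pools, and the rule by which a pool pays its members determines which pools
are stable. A designer who values decentralization wants a rule that admits an
equilibrium with many pools.

\citet{KKMT25} studied this problem in the oceanic model of \citet{MS78}, with
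the Shapley value as the payment rule. Their main theorem says that some
equilibrium comes within a factor $4/3+\epsilon$ of the largest possible number
of pools, whenever the large players have stakes in $(h/4,h)$ and the ocean is
large enough in terms of $\epsilon$ and the total stake of the large players.
The equilibrium is easy to describe. The large players sit in different pools,
and the ocean is spread so that it earns the same reward per unit of stake
everywhere. The difficulty is to show that no large player wants to join another
one.

\subsection{Our contribution}

We address the following question.

\medskip
\noindent\emph{Can one rule out all deviations of a large player without
comparing her pool with each of the other pools?}
\medskip

We show that one can. Scale so that $h=1$, and suppose that the ocean earns
$r\in[1/2,3/4]$ per unit of stake in every pool. Then, for a large player with
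stake $a$,
\[
  \text{reward after moving}\;\le\;\int_0^a\max(r,y)\,dy\;\le\;
  \text{reward for staying}.
\]
Each inequality concerns a single pool and takes a few lines. Both hold for a
whole interval of values of $r$, so the intermediate value theorem supplies a
value at which the pools use up the ocean exactly. This is the entire proof.

The argument gives somewhat more than the original statement. For $n$ large
players with arbitrary stakes in $(0,h)$ and an ocean of mass $L\ge4(n+1)h$, the
Price of Stability is at most $4/3+3h/L$ (Theorem~\ref{thm:main}). Since the
middle term above is convex in $a$, resilience to Sybil attacks follows as well
(Theorem~\ref{thm:sybil}).

\subsection{Related work}

The closest work is \citet{KKMT25}, and we know of no other proof of their
theorem. Our comparison refers to Section~3.2 of the arXiv version. From there we
take the model, the shape of the equilibrium, the computation of rewards by order
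of arrival, and the instance showing that $4/3$ is tight. The square in our
inequality~\eqref{eq:square} also appears there, where it excludes a move to a
pool with no large player.

The proofs differ in two steps. First, to exclude a move of one large player to
the pool of another, they write the difference of the two rewards as a function
$f(k_i,k_j)$ of the two ocean masses, defined by rational expressions on four
regions. They illustrate $f\ge0$ with a plot and defer an exhaustive case analysis
to a full version. We never form this function. Second, they work under a
divisibility assumption on the ocean, which amounts to $r=3/4$, and sketch a
perturbation for the general case. Such a perturbation changes $f$. For stakes
near $h/4$ it also pushes the ocean mass of a pool above $h$, outside the range
of their formula for two large players. Our lemmas cover these pools and all the
required values of $r$ from the start, which is also why the hypothesis $a_i>h/4$
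disappears. We use none of their lemmas.

The value itself is due to \citet{Shapley53}, and its oceanic version to
\citet{MS78}. Oceanic games were applied to blockchain mining by \citet{LLP19}.
Other models of stake pool formation are analyzed by \citet{BKKS20} and
\citet{GMS22}.

\section{Model and definitions}
\label{sec:model}

We recall the model of \citet{KKMT25}. Throughout, $x_+=\max(x,0)$ and
$x_+^2=(x_+)^2$.

\subsection{The oceanic model}

There are $n$ \emph{large} (atomic) players, with stakes $a_1,\dots,a_n\in(0,h)$
summing to $A$. There is also a continuum of \emph{small} (non-atomic) players,
the \emph{ocean}, with total stake $L$. Each player opens a pool or joins one, so
that an outcome is a partition of the players into pools. A pool is
\emph{winning} if its total stake is at least $h$. A winning pool receives a
reward of $1$ to divide among its members, and any other pool receives nothing.

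\subsection{Equilibria and Price of Stability}

\begin{definition}
A \emph{Nash equilibrium} is a partition into winning pools in which no player
can increase her reward by moving to another pool or by opening her own.
\end{definition}

A player who opens her own pool earns nothing, as her stake is below $h$. A small
player evaluates a pool by its \emph{rate}, the reward that it pays per unit of
ocean stake, and her own move does not change this rate. Hence, when every pool
has positive ocean mass, the equilibrium condition for the small players is that
all pools have the same rate.

\begin{definition}
Let $OPT$ be the largest number of winning pools in any partition. The
\emph{Price of Stability} (PoS) is $OPT$ divided by the largest number of pools
in a Nash equilibrium.
\end{definition}

Scaling $h$ and all stakes by a common factor does not change the game. We
therefore take $h=1$, except in the statements of Theorem~\ref{thm:main} and
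Corollary~\ref{cor:main}.

\section{Analysis of the Shapley scheme}
\label{sec:shapley}

\subsection{The Shapley value in the oceanic model}

In a pool with ocean mass $k>0$, let the ocean arrive at unit speed during the
time interval $[0,k]$, and let each large player arrive at an independent,
uniformly random time in $[0,k]$. The \emph{deficit} seen by a large player is
$1$ minus the stake that arrived before her. If her stake is $a$, she is
\emph{pivotal} when this deficit lies in $(0,a]$. The Shapley scheme pays her the
probability that she is pivotal. The rest of the pool's reward is spread
uniformly over its ocean.

\subsection{The Price of Stability}

Call a pool \emph{simple} if it is winning and has at most one large player. A
player with stake $0$ is never pivotal and affects nobody. So we regard a pool
with no large player as having one with stake $0$.

\begin{lemma}
\label{lem:rewards}
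Consider a simple pool with ocean mass $k$ and a large player with stake
$a\in[0,1)$. Her reward $u$ and the rate $r$ of the pool satisfy
\begin{equation}
\label{eq:simple}
  u=\frac{\min(k,1)-1+a}{k}=1-rk,
  \qquad\qquad
  rk^2=\max(k,1)-a .
\end{equation}
\end{lemma}

\begin{proof}
She is pivotal when she arrives between times $1-a$ and $\min(k,1)$, and the
ocean receives $rk=1-u$. Hence $rk^2=k-\min(k,1)+1-a=\max(k,1)-a$.
\end{proof}

To show where the constant comes from, we first recall the lower bound of
\citet{KKMT25}. It is not used later.

\begin{claim}
\label{cl:lower}
With a single large player of stake $2/3$ and $L>1$, we have
$\mathrm{PoS}\ge\lfloor L\rfloor/(1+3L/4)$, which tends to $4/3$ as $L\to\infty$.
\end{claim}

\begin{proof}
Suppose that an equilibrium has common rate $r>3/4$. We have
$k-rk^2\le1/(4r)<2/3$ for every $k$, so \eqref{eq:simple} forces $k<1$ in the
large player's pool. Then $(1-u)^2=r/3>1/4$, that is, $u<1/2$. There is another
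pool, with ocean mass $1/r\ge1$, where she would earn $2r/3>1/2$, a
contradiction. So $r\le3/4$. The number of pools equals the total reward
$u+rL\le1+3L/4$, whereas $OPT\ge\lfloor L\rfloor$.
\end{proof}

We now state the upper bound.

\begin{theorem}
\label{thm:main}
Suppose that the $n$ large players have stakes in $(0,h)$ and that
$L\ge4(n+1)h$. Then the Shapley scheme has a Nash equilibrium with
$\lfloor 3(L+A)/(4h)\rfloor$ pools, and
\[
  \mathrm{PoS}\le\frac43+\frac{3h}{L}.
\]
\end{theorem}

If all stakes exceed $h/4$, then $4(n+1)h\le16A+4h$. This gives the theorem of
\citet{KKMT25}, with an explicit bound on the ocean.

\begin{corollary}
\label{cor:main}
Let $\epsilon>0$. If all large players have stakes in $(h/4,h)$ and
$L\ge\max(16A+4h,\,3h/\epsilon)$, then the Shapley scheme has
$\mathrm{PoS}\le4/3+\epsilon$.
\end{corollary}

To prove Theorem~\ref{thm:main}, we compare all rewards with the benchmark
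\[
  B_r(a)=\int_0^a\max(r,y)\,dy=ra+\tfrac12(a-r)_+^2 .
\]
The integral shows that $B_r(a)$ is nondecreasing in $r$.

\begin{lemma}[Staying]
\label{lem:stay}
In a simple pool with rate $r\in[1/2,3/4]$, a large player with stake $a$ earns
$u\ge B_r(a)$.
\end{lemma}

\begin{proof}
Let $k$ be the ocean mass, and apply \eqref{eq:simple}.

\smallskip\noindent\textbf{Case 1: $k\ge1$.}
Here $a=k-rk^2\le1/(4r)\le r$, so $B_r(a)=ra$. Since $rk\le1$, we get
$u=a/k\ge ra$.

\smallskip\noindent\textbf{Case 2: $k<1$.}
Here $(1-u)^2=r^2k^2=r(1-a)\le\frac34(1-a)$, which rearranges to
\begin{equation}
\label{eq:square}
  u\ge\tfrac34a+\left(u-\tfrac12\right)^2 .
\end{equation}
Dropping the square gives $u-\frac12\ge\frac34(a-\frac23)$. Substituting this
back into \eqref{eq:square},
\[
  u\ge\tfrac34a+\tfrac9{16}\left(a-\tfrac23\right)_+^2
   \ge\tfrac34a+\tfrac12\left(a-\tfrac34\right)_+^2
   =B_{3/4}(a)\ge B_r(a).\qedhere
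\]
\end{proof}

\begin{lemma}[Moving]
\label{lem:move}
A large player with stake $a<1$ who joins a simple pool with rate $r\ge1/2$ earns
at most $B_r(a)$.
\end{lemma}

\begin{proof}
Let the pool have ocean mass $k$ and an incumbent with stake $b\in[0,1)$. Suppose
that the newcomer arrives at time $t\in[0,k]$. With probability $(k-t)/k$ she
precedes the incumbent and sees the deficit $y=1-t$. With probability $t/k$ she
follows the incumbent and sees $y=1-b-t$. The time $t$ has density $1/k$, so her
reward is
\begin{equation}
\label{eq:move}
  \int_0^a\frac{(k-1+y)_+ +(1-b-y)_+}{k^2}\,dy .
\end{equation}
The positive parts impose $t\le k$ in the first term and $t\ge0$ in the second.
The other two bounds on $t$ are automatic, because $a<1$ and $b+k\ge1$.

\smallskip\noindent\textbf{Case 1: $k\ge1$.}
The numerator equals $\max(k-b,\;k-1+y)$. Put $\mu=\max(r,y)$, and note that
$\mu(k+1)\ge1$. By \eqref{eq:simple} we have $k-b=rk^2\le\mu k^2$. Also
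\[
  k-1+y\le\mu(k+1)(k-1)+\mu=\mu k^2 .
\]
So the integrand is at most $\max(r,y)$.

\smallskip\noindent\textbf{Case 2: $k<1$.}
Since $k-1+a\le ka$, the first term of \eqref{eq:move} integrates to
$(k-1+a)_+^2/(2k^2)\le a^2/2$. By \eqref{eq:simple} we have $1-b=rk^2$, so the
second term is $(r-y/k^2)_+\le(r-y)_+$. The reward is therefore at most
\[
  \int_0^a\bigl(y+(r-y)_+\bigr)\,dy=\int_0^a\max(r,y)\,dy .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:stay} and~\ref{lem:move}, every partition into simple pools
with a common rate $r\in[1/2,3/4]$ is a Nash equilibrium. We construct one with
$W=\lfloor3(L+A)/4\rfloor$ pools. Note that $W>n$, and put $a_i=0$ for
$n<i\le W$.

For $a\in[0,1)$ and $r\in[1/2,3/4]$, define
\[
  k(a,r)=
  \begin{cases}
    \sqrt{(1-a)/r} & \text{if } a\ge1-r,\\[3pt]
    \bigl(1+\sqrt{1-4ra}\,\bigr)/(2r) & \text{if } a\le1-r.
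  \end{cases}
\]
Both expressions equal $1$ when $a=1-r$, so $k(a,r)$ is continuous. The first
lies in $[1-a,1]$ and solves $rk^2=1-a$. The second is at least $1$ and solves
$rk^2=k-a$. Thus stake $a$ and ocean mass $k(a,r)$ form a winning pool, whose
rate is $r$ by \eqref{eq:simple}. It remains to choose $r$ so that
$K(r)=\sum_{i=1}^W k(a_i,r)$ equals $L$.

At $r=3/4$, Lemma~\ref{lem:stay} gives $1-\frac34k\ge\frac34a$, so each pool has
total stake $a+k\le4/3$. At $r=1/2$, each of the $W-n$ pools with $a_i=0$ has
ocean mass $2$. Using $L\ge4(n+1)$, we obtain
\[
  K(3/4)\le\tfrac43W-A\le L,
  \qquad
  K(1/2)\ge2(W-n)\ge\tfrac32L-2(n+1)\ge L .
\]
By the intermediate value theorem, $K(r)=L$ for some $r\in[1/2,3/4]$. This is the
required equilibrium.

Finally, $OPT\le L+A\le\frac43(W+1)$ and $W\ge\frac34L-1\ge L/2$. Hence
$\mathrm{PoS}\le\frac43+\frac4{3W}\le\frac43+\frac3L$.
\end{proof}

\section{Sybil resilience}
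\label{sec:sybil}

In a \emph{Sybil strategy}, a large player divides her stake among the existing
pools, possibly including her own. She uses one identity in each pool that she
chooses and collects the sum of their rewards. \citet{KKMT25} analyze such
strategies for their equilibria by a separate case analysis. For the equilibria
above, the two lemmas already suffice.

\begin{theorem}
\label{thm:sybil}
In a partition into simple pools with a common rate $r\in[1/2,3/4]$, no large
player gains from a Sybil strategy. In particular, this holds for the equilibrium
constructed for Theorem~\ref{thm:main}.
\end{theorem}

\begin{proof}
Consider a player with stake $a$ and reward $u$, whose pool has ocean mass $k$.
Suppose that she leaves $s\in[0,a]$ in this pool, where it earns
$H(s)=(\min(k,1)-1+s)_+/k$. The function $B_r$ is convex and vanishes at $0$, so
it is superadditive. By Lemma~\ref{lem:move}, her other identities therefore earn
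at most $B_r(a-s)$ in total. The sum $H(s)+B_r(a-s)$ is convex in $s$, so its
maximum is attained at an endpoint. At $s=a$ it equals $u$, and at $s=0$ it equals
$B_r(a)$, which is at most $u$ by Lemma~\ref{lem:stay}.
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

The benchmark $B_r$ separates what a large player earns in her own pool from what
she can earn in any other. This yields the tight bound of $4/3$ on the Price of
Stability in the limit of a large ocean, for all stakes below the threshold,
together with Sybil resilience of the equilibria.

\subsection{Future work}

Our construction gives every large player a separate pool, so it needs an ocean
of mass proportional to $n$. When stakes are bounded below, as in
Corollary~\ref{cor:main}, this is a condition on their total $A$. For arbitrarily
small stakes, we leave open whether an ocean that is large in terms of $A$ and
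$\epsilon$ alone suffices. Proving this would require equilibria with many large
players in one pool. It would also be interesting to find a discrete version of
$B_r$ for the purely atomic model, where \citet{KKMT25} leave open the case of
large players with different stakes.

\end{document}
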